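\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1: }}{\ $\Box$\par\medskip}
\newcommand{\Chat}{\widehat{\mathbb C}}
\newcommand{\T}{\mathbb T}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Rat}{{\bf Rat}_2}

\begin{document}

\title{A Topological Compactness Theorem for Quadratic Rational Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the position of a quadratic rational map in moduli space by a
topological invariant, the exponential rate at which its iterates are forced
to stretch paths. It follows that the mating of quadratic polynomials is
locally bounded, uniformly in the periods, over an open set of full measure.
\end{abstract}

\tableofcontents

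\section{Introduction}

The moduli space $\Rat$ of quadratic rational maps is a copy of
${\mathbb C}^2$, and a subset is bounded exactly when the eigenvalues of the
fixed points are bounded on it \cite{Mi}. One would like to recognize bounded
sets from the topology of the dynamics, as Thurston's compactness theorem does
for Kleinian groups. Epstein \cite{E} proved that a hyperbolic component with
two attracting cycles is bounded when both periods exceed one. Nie and Pilgrim
\cite{NP} extended this to bicritical maps, and Dudko and Luo \cite{DL} proved
that Sierpi\'nski carpet components of disjoint type are bounded in every
degree. Each of these results treats one component at a time and relies on
nonrepelling cycles of prescribed period. The theory of rescaling limits which
grew out of Epstein's argument \cite{De,Ki,FG} likewise concerns a fixed
iterate. There are criteria for arbitrary maps in terms of the maximal measure
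\cite{De} or of mixing constants \cite{FK}, but these use conformal data.

Epstein speculated in \cite[Section 5]{E} that much of the locus of matings
might be precompact. Here the periods are unbounded, and the limiting maps
need not have any nonrepelling cycle. Nor can one appeal to continuity, since
mating is discontinuous; see \cite{Q,J}. In this paper we give a criterion
which makes no reference to cycles or to critical orbits. To a continuous map
of the sphere we attach a topological invariant $\chi\geq 0$, modelled on the
combinatorial expansion factor of Bonk and Meyer \cite{BM}. We show that every
fixed point eigenvalue $\gamma$ of every quadratic rational map $f$ satisfies
\[
|\gamma|\leq C\left(1+\chi(f)^{-21}\right)
\]
with an absolute constant $C$. A lower bound for $\chi$ can be certified by a
single iterate, and such a certificate survives uniform perturbation. This is
what permits estimates across infinitely many hyperbolic components at once.

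The invariant is defined in Section \ref{inv}, where we note that it vanishes
in the presence of an attracting fixed point. Section \ref{len} contains the
main analytic estimate, valid in any degree, which bounds $\chi$ by the
diameter of the sphere in a metric built from one iterate. In Section
\ref{deg} we show that a quadratic map near infinity in moduli space behaves
for a long time as though it had a completely invariant basin, so that this
diameter grows only polynomially in that time. The compactness theorem
follows in Section \ref{pre}.

Section \ref{mat} applies the theorem to matings. Almost every pair of
external angles from nonconjugate limbs has a neighborhood over which all
matings of hyperbolic or critically finite polynomials lie in one compact set.
We do not settle whether the exceptional set of pairs is empty.

\section{The Stretching Exponent}\label{inv}

Distances, lengths and discs $B(z,r)$ refer to the spherical metric of
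curvature one. The letter $C$, and the constants implied by $O(\cdot)$, are
absolute in Sections \ref{len}--\ref{pre}.

Let $F:\Chat\to\Chat$ be continuous. Let $N_k(F,\delta)$ be the least $N$
such that any two points are joined by a path which can be cut into $N$
consecutive subpaths, each having $F^k$-image of diameter at most $\delta$.
The {\em stretching exponent} is
\[
\chi(F)=\lim_{\delta\to0}\ \limsup_{k\to\infty}\frac1k\log N_k(F,\delta).
\]
We call $G$ a {\em factor} of $F$ if $\pi\circ F=G\circ\pi$ for a continuous
surjection $\pi:\Chat\to\Chat$. In that case $\chi(G)\leq\chi(F)$ by uniform
continuity. In particular, $\chi$ is invariant under topological conjugacy.

For a rational map $g$, let $\ell(g)$ be the diameter of the sphere when each
path is assigned the length of its $g$-image. If $f$ is rational then
$N_k(f,\delta)\leq 2+\ell(f^k)/\delta$, and $\ell(f^{k+1})/\ell(f^k)$ is
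bounded above. Hence
\begin{equation}\label{chiell}
m\,\chi(f)\leq\limsup_{k\to\infty}\frac1k\log\ell(f^{mk})
\qquad\mbox{for every }m\geq1.
\end{equation}

Lower bounds come from a splitting argument of the kind used by Kato
\cite{Ka} for continuum-wise expansive maps.

\begin{lemma}\label{split}
Let $0<r<1$, and suppose that $F^k$ takes every path of diameter at least
$r/2$ to a path of diameter at least $r$. Then $\chi(F)\geq(\log2)/k$.
\end{lemma}

\begin{pf}
A path of diameter at least $r$ has two nonoverlapping subpaths of diameter at
least $r/2$. By induction it has $2^j$ nonoverlapping subpaths whose
$F^{jk}$-images have diameter at least $r$. Thus $N_{jk}(F,\delta)\geq2^j$
when $\delta<r$.
\end{pf}

The model for our upper bound is the following use of a geometric coding tree;
compare \cite{Pr}.

\begin{lemma}\label{basin}
If a quadratic rational map $f$ has a fixed point which is attracting or has
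eigenvalue $1$, then $\chi(f)=0$.
\end{lemma}

\begin{pf}
There is an invariant Fatou component $U$ containing a critical point, so both
preimages of a point $x\in U$ lie in $U$. Join them to $x$ by piecewise
analytic paths in $U$. By normality, all forward images of these two paths
have length at most some $L$.

Suppose that $f^j(z)=x$ with $1\leq j\leq k$. One of the two paths begins at
$f^{j-1}(z)$. Its lift under $f^{j-1}$ leads from $z$ to a point of
$f^{-(j-1)}(x)$, and has $f^k$-image of length at most $L$. Any point can be
joined to $f^{-k}(x)$ by a lift of a geodesic, so
$\ell(f^k)\leq2(\pi+kL)$.
\end{pf}

\section{Length Estimates}\label{len}

Let $g$ be a nonconstant rational map with Lipschitz constant at most
$\Lambda$, where $\Lambda\geq3$. Set
\[
\rho_g(z)=\sup\{r\leq 1/10:\ \diam g(B(z,r))\leq1\}.
\]
This function is $1$-Lipschitz and at least $1/(10\Lambda)$. The
{\em $g$-length} of a path is $\int ds/\rho_g$, and $\Delta(g)$ denotes the
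diameter of the sphere for this length.

\begin{proposition}\label{onestep}
$\displaystyle\limsup_{k\to\infty}\frac1k\log\ell(g^k)\leq
\log\left(C\,\Delta(g)^3\log\Lambda\right)$.
\end{proposition}

One cannot simply iterate a bound on diameters, because a short replacement
for a path may lift with different endpoints. We therefore propagate a
statement about curves confined to annuli, at all locations and scales.

The {\em $k$-cost} of a curve is the length of its $g^k$-image. For
$r\leq1/10$, a {\em loop at $(z,r)$} is a rectifiable closed curve, not
necessarily simple, which lies in the annulus $0.9r<\dist(z,\cdot)<1.1r$ and
is essential there. It is {\em tight} if it lies in
$0.99r<\dist(z,\cdot)<1.01r$.

\begin{lemma}\label{chain}
Let $\omega$ be a rectifiable path, and let $r$ be a $\frac1{100}$-Lipschitz
function on it with $0<r\leq1/10$. Suppose that for each $z\in\omega$ there
is a loop at $(z,r(z))$ of $k$-cost at most $M$. Then there is a path of
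$k$-cost at most
\[
CM\left(1+\int_\omega\frac{ds}{r}\right)
\]
passing within $2r(z)$ of each endpoint $z$ of $\omega$. If $\omega$ is
closed and essential in an annulus $A$ containing all the discs
$B(z,2r(z))$, then $A$ contains an essential closed curve with the same bound
on its cost.
\end{lemma}

\begin{pf}
Choose a maximal set of points $z_i\in\omega$ with
$\dist(z_i,z_j)\geq\frac12\min(r_i,r_j)$, where $r_i=r(z_i)$. The discs
$B(z_i,r_i/5)$ are disjoint, so there are $O(1+\int ds/r)$ points. The discs
$B(z_i,r_i/2)$ cover $\omega$. If two of these meet, then $r_i$ and $r_j$
agree within two percent. The loop about $z_i$ then crosses the geodesic ray
toward $z_j$ inside $B(z_j,0.9r_j)$, and crosses the opposite ray outside
$B(z_j,1.1r_j)$. It therefore meets the loop about $z_j$. This proves the
first assertion.

A closed $\omega$ is homotopic in $A$ to a polygon whose consecutive vertices
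$z_i$ have intersecting discs. Cutting at repeated vertices, we find an
essential polygon with distinct vertices. It is homotopic in $A$ to a
curve consisting of one arc from each of the corresponding loops.
\end{pf}

Put $\eta=1/\log\Lambda$, so that $0<\eta<1$ and $\Lambda^\eta=e$. Say that
$M$ is {\em $k$-admissible} if at every $(z,r)$ there is a tight loop of
$k$-cost at most $Mr^\eta$. The weight $r^\eta$ compensates for high local
degree: a bounded holomorphic function with many critical points is
exponentially close to a constant.

\begin{lemma}\label{small}
If $M$ is $k$-admissible and $r\leq\rho_g(z)/2$, there is a loop at $(z,r)$ of
$(k+1)$-cost at most $CMr^\eta\log\Lambda$.
\end{lemma}

\begin{pf}
The map $g$ sends $B(z,2r)$ into $B(g(z),\theta)$, where
$\theta=\min(1,2\Lambda r)$. In scaled stereographic coordinates it becomes a
nonconstant holomorphic map $h:{\mathbb D}\to{\mathbb D}$. Define $w$ by
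$\max_{|\zeta|\leq0.6}|h'|=5e^{-w}$. By the Schwarz Lemma, $w\geq1$ and
$|h'|\leq6$ on $|\zeta|\leq0.9$. The inequalities of Jensen and
Borel--Carath\'eodory now show that $h'$ has $O(w)$ zeros $\zeta_j$ in
$|\zeta|<0.8$, and that
\[
\frac{h''}{h'}(\zeta)=\sum_j\frac1{\zeta-\zeta_j}+O(w)
\qquad\mbox{for }|\zeta|\leq0.6.
\]
For a small absolute constant $c>0$, consider the $c$-Lipschitz function
\[
u(\zeta)=c\Big(w+\sum_j|\zeta-\zeta_j|^{-1}\Big)^{-1}.
\]
The area integral of $1/u$ over $\mathbb D$ is $O(w)$. Hence there is a circle
$\omega$ about $0$, with radius between $0.49$ and $0.51$, such that
$\int_\omega|d\zeta|/u=O(w)$.

Let $\zeta\in\omega$. On the disc of radius $2u(\zeta)$ about $\zeta$ we have
$h'=(1+O(c))h'(\zeta)$, and the densities of both spherical metrics are
constant up to a factor $1+O(c)$. Thus $g$ is univalent and nearly a
similarity there. A tight loop of suitable radius $O(\theta e^{-w})$ about the
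image point consequently lifts to a loop of spherical radius $2ru(\zeta)$
about $\zeta$. The lift has $(k+1)$-cost $O(M\theta^\eta e^{-\eta w})$. Lemma
\ref{chain} assembles these lifts into a loop at $(z,r)$ of cost
$O(M\theta^\eta we^{-\eta w})$. Finally $we^{-\eta w}\leq1/\eta$ and
$\theta^\eta=O(r^\eta)$.
\end{pf}

The next lemma converts the global bound $\Delta=\Delta(g)$ into a local one.

\begin{lemma}\label{local}
Let $S$ be a circle of radius $s\leq1/10$, and put
$\rho=\min(\rho_g,s/1000)$. The $s/200$-neighborhood of $S$ contains an
essential closed curve $\omega$ with $\int_\omega ds/\rho=O(\Delta^3)$.
\end{lemma}

\begin{pf}
Let $\tau=s/(1000\Delta)$. Call a point {\em thick} if it lies within
$s/1000$ of $S$ and $\rho_g\geq\tau$ there. A maximal $\tau/2$-separated set
$E$ of thick points has $O(\Delta^2)$ elements.

Join $y\in S$ to its antipode by a path of $g$-length at most $\Delta$. The
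initial portion of length $s/1000$ must contain a thick point, and
$\rho=\rho_g$ before the first of these. So $y$ is joined to $E$, within
$B(y,s/500)$, by a path on which $\int ds/\rho\leq\Delta+1$.

Divide $S$ into arcs with $\int ds/\rho\leq1$, and at each division point
insert such a path followed by its reverse. The result is an essential closed
walk between points of $E$, each step having $\int ds/\rho\leq2\Delta+3$.
Cutting at repeated points decomposes it into closed walks of at most $\#E$
steps, and one of these is essential.
\end{pf}

\begin{pf}[Proof of Proposition \ref{onestep}]
Suppose that $M$ is $k$-admissible. Apply Lemma \ref{chain} to the curve of
Lemma \ref{local}, with $r=\rho/100$ and the loops of Lemma \ref{small}. This
yields a tight loop about any given circle of radius $s$, and shows that
$CM\Delta^3\log\Lambda$ is $(k+1)$-admissible. As $2\pi$ is $0$-admissible,
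\[
M_k=2\pi\left(C\Delta^3\log\Lambda\right)^k
\]
is $k$-admissible for every $k$.

Given $x$ and $y$, apply Lemma \ref{chain} to a geodesic between them, with
$100\,r(z)=\max(\Lambda^{-k},\dist(z,\{x,y\}))$. The resulting path has
$k$-cost $O((k+1)M_k\log\Lambda)$. It is joined to $x$ and $y$ by segments of
length $O(\Lambda^{-k})$, which have $k$-cost $O(1)$.
\end{pf}

\section{Degenerate Dynamics}\label{deg}

We use a rescaling of the normal form in \cite{Mi,E}:
\begin{equation}\label{nf}
f(z)=\frac z\beta\left(1+\frac{\epsilon}{z-1}\right),
\qquad\epsilon=1-\alpha\beta\neq0.
\end{equation}
This map fixes $0$ and $\infty$ with eigenvalues $\alpha$ and $\beta$. Its
critical points are $1\pm\sqrt\epsilon$, and $f\circ\sigma=f$ for the
involution $\sigma(z)=1+\epsilon/(z-1)$. Throughout this section we assume
that $|\alpha|,|\beta|\geq1$ and that $\epsilon$ is sufficiently small. Put
\[
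t=|\epsilon|^{1/2},\qquad m=\lfloor t^{-1/10}\rfloor.
\]
Then $1\leq|\beta|\leq1+t^2$, and $f$ has Lipschitz constant $O(t^{-2})$.

When $\beta$ is near a root of unity, Epstein found return maps $Z+T+1/Z$ at
the scale $\sqrt\epsilon$. For $\Re T\geq0$ these preserve the right
half-plane, which contains a critical point. We need a version of this
observation which is uniform in the argument of $\beta$.

\begin{lemma}\label{channel}
There is a path $\Gamma$ of length $O(1)$ from $0$ to $\sigma(0)$ such that
$\rho_{f^j}\geq t^4$ on the $t^4$-neighborhood of $\Gamma$, for
$0\leq j\leq m$.
\end{lemma}

\begin{pf}
We work in the Euclidean metric. Let $s$ be a square root of $\epsilon$, and
for $0\leq j\leq m$ write
\[
h_j=(\beta/|\beta|)^j=1+sH_j,\qquad h_jf^j(z)=1+sZ_j.
\]
As long as $|f^j(z)|\leq3$ and $|Z_j-H_j|\geq1/16$, formula (\ref{nf}) gives
\begin{equation}\label{step}
Z_{j+1}=Z_j+\frac{h_j^2}{Z_j-H_j}+O(t).
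\end{equation}

Call $j$ {\em resonant} if $|H_j|<m^4$. Then $h_j=e^{2\pi i\theta_j}$ with
$|\theta_j|<tm^4\leq m^{-6}$. For resonant $j,j'$ the integer
$j'\theta_j-j\theta_{j'}$ has modulus less than one, so it vanishes. Thus the
nonzero $\theta_j$ all have the same sign. Since
$H_j=2\pi i\theta_j/s+O(m^{-2})$, we may choose the sign of $s$ so that
$\Re H_j<1/16$ for every resonant $j$.

We claim that $|f^j(z)|<3$ for $0\leq j\leq m$ in each of the following cases.
\begin{itemize}
\item[(i)] $\Re Z_0\geq1/4$ and $|Z_0|\leq2m^2$.
\item[(ii)] $|z|\leq2$ and $|Z_0-H_j|\geq3\sqrt m$ for all $j\leq m$.
\end{itemize}
In case (i), suppose inductively that $\Re Z_j\geq1/8$ and $|Z_j|\leq3m^2$.
If $j$ is resonant then $\Re(Z_j-H_j)>1/16$, so the increment in (\ref{step})
has modulus at most $17$ and real part at least $-O(m^{-6})$. Otherwise the
increment is $O(m^{-4})$. Summing at most $m$ increments preserves the
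hypothesis. In case (ii), induction shows that $|Z_j-H_j|\geq2\sqrt m$ and
that each increment has modulus at most $1/\sqrt m$. This proves the claim.

Starting from the critical point $Z_0=1$, follow the real $Z_0$-axis to
$m^2$, which is at distance at least $m^2-1$ from every $H_j$. If the
corresponding $z$ lies in the unit disc, continue radially to $0$; the
distance to any $h_j$ is at most halved. Otherwise move radially out to
$|z|=3/2$, follow this circle to an argument at least $\pi/(m+1)$ from those
of all the $h_j$, and then move radially to $0$. Every point within $t/2$ of
this path satisfies (i) or (ii). On that neighborhood $|\sigma|<3$ and
$t^2/9\leq|\sigma'|\leq4$.

Let $\Gamma$ be the union of this path and its $\sigma$-image. The maps $f^j$
with $j\leq m$ are bounded by $3$ on the $t^3/C$-neighborhood of $\Gamma$, and
Cauchy's estimate completes the proof.
\end{pf}

\begin{proposition}\label{diam}
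$\Delta(f^m)\leq t^{-10}$.
\end{proposition}

\begin{pf}
Let $X$ consist of $0$, $\infty$ and the critical values of $f^m$, so that
$\#X\leq2m+2$. Put $\tau=t^9$. By repeatedly merging discs, cover the
$\tau$-neighborhood of $X$ by discs with disjoint closures, each meeting $X$,
whose radii sum to at most $\tau\#X$. Let $V$ be their union. A path with
endpoints outside $V$ can be diverted around $V$ along the boundary circles.
The new path stays within $t^8$ of the old one and is longer by $O(1)$.

Let $\omega$ be a path outside $V$ on which $\rho_{f^{m-j}}\geq\tau$, where
$0\leq j\leq m$. We claim that every lift of $\omega$ under $f^j$ has
$f^m$-length $O(\mbox{length}(\omega)/\tau)$. Indeed, for $z\in\omega$ each
inverse branch $\psi$ of $f^j$ is univalent on $B(z,\tau)$ and omits both $0$
and $\infty$. Apply Koebe's Theorem to $\psi$ or $1/\psi$, whichever has
modulus at most one at $z$. It shows that $\tau\|\psi'(z)\|=O(1)$, and that
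$\psi(B(z,\tau))$ contains a disc of radius $\tau\|\psi'(z)\|/C$ about
$\psi(z)$. Hence $\rho_{f^m}(\psi(z))\geq\tau\|\psi'(z)\|/C$, as required.

Near $0$, the maps $f$ and $\sigma$ are univalent with derivatives comparable
to $1$ and $t^2$. The points $x'$ with $|x'|\leq t^5$ for which $x'$,
$\sigma(x')$ or $f(x')$ lies in $V$ therefore have area $O(mt^{12})$. Choose
$x'$ outside this set and let $x=f(x')$. By Lemma \ref{channel}, both
preimages of $x$ are joined to $x$ by paths outside $V$, of length $O(1)$, on
which $\rho_{f^j}\geq\tau$ for all $j\leq m$. Lifting these paths as in Lemma
\ref{basin}, we join each point of $f^{-m}(x)$ to $x$ with $f^m$-length
$O(m/\tau)$. One further lift does the same for each point outside
$W=f^{-m}(V)$.

Finally, join $y\in W$ by a geodesic to a nearest point $y'\notin W$. A disc
contained in $W$ is mapped into a single component of $V$, so
$\rho_{f^m}\geq\min(1/10,\dist(\cdot,y'))$ on this geodesic. Also
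$\rho_{f^m}\geq(t^2/C)^m$ everywhere. The geodesic thus has $f^m$-length
$O(m\log(1/t))$. Altogether $\Delta(f^m)=O(mt^{-9})$.
\end{pf}

\section{Precompactness}\label{pre}

We can now prove the main result.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for every quadratic rational map
$f$ with $\chi(f)>0$, the eigenvalues of the fixed points have modulus at most
$C(1+\chi(f)^{-21})$. In particular, $\{[f]:\chi(f)\geq c\}$ is bounded in
$\Rat$ for every $c>0$.
\end{theorem}

\begin{pf}
Let $\alpha,\beta,\gamma$ be the eigenvalues, with $|\gamma|$ maximal. We may
assume that $|\gamma|$ is large. By Lemma \ref{basin}, all three have modulus
at least $1$ and differ from $1$. Each term in the index formula
\[
\frac1{1-\alpha}+\frac1{1-\beta}+\frac1{1-\gamma}=1
\]
then has real part at most $1/2$. So the first two terms have real part at
least $1/3$, and
\[
0<|1-\alpha\beta|=\frac{|1-\alpha|\,|1-\beta|}{|\gamma-1|}
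\leq\frac9{|\gamma|-1}.
\]
We may thus take $f$ in the form (\ref{nf}), with $t=O(|\gamma|^{-1/2})$.
Apply Proposition \ref{onestep} to $g=f^m$, for which
$\log\Lambda=O(m\log(1/t))$. By (\ref{chiell}) and Proposition \ref{diam},
$m\chi(f)=O(\log(1/t))$. Therefore
$\chi(f)=O(t^{1/10}\log(1/t))=O(|\gamma|^{-1/21})$. The last assertion follows
from Milnor's criterion \cite{Mi}.
\end{pf}

Say that a continuous map $F:\Chat\to\Chat$ {\em stretches paths} if, for
some $0<r<1$ and $k\geq1$, the iterate $F^k$ takes every path of diameter at
least $r/2$ to one of diameter at least $2r$. This holds whenever the
components of the iterated preimages of all sufficiently small discs shrink
uniformly. Examples are expanding Thurston maps \cite{BM} and the coarse
expanding maps of the sphere in \cite{HP}.

\begin{theorem}\label{czero}
If $F$ stretches paths, it has a neighborhood $\mathcal U$ in the uniform
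topology such that the quadratic rational maps having a factor in $\mathcal U$
form a bounded subset of $\Rat$.
\end{theorem}

\begin{pf}
Let $\mathcal U$ consist of the maps $G$ with $G^k$ uniformly within $r/2$ of
$F^k$. By Lemma \ref{split}, any map with a factor in $\mathcal U$ has
$\chi\geq(\log2)/k$.
\end{pf}

No control on the semiconjugacies is required. For instance, collapsing the
closed Fatou components of a critically finite map with Sierpi\'nski carpet
Julia set produces an expanding Thurston map \cite[Theorem 5.1]{GHMZ}. If the
original map is a hyperbolic quadratic, this quotient is a factor of every map
in its component, which is therefore bounded whatever its type. On the other
hand, Theorem \ref{main} is silent about maps with $\chi=0$, so it does not
replace Epstein's theorem.

\section{Matings}\label{mat}

Let $D$ be the doubling map on $\T={\mathbb R}/{\mathbb Z}$, and write
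$|x-y|$ for distance in $\T$. For rational $a\neq0$, the parameter ray of
angle $a$ lands at a Misiurewicz polynomial or at the root of a hyperbolic
component \cite{DH}. We say that this polynomial, or any polynomial in this
component, {\em has angle $a$}. A {\em mating of type $(a,b)$} is a geometric
mating of polynomials $P$ and $Q$ with angles $a$ and $-b$. It is
topologically conjugate to the map obtained by gluing the filled Julia sets,
with the landing point of the ray $x$ of $P$ identified to that of the ray
$-x$ of $Q$. In particular, it carries a continuous semiconjugacy $\phi$ from
$(\T,D)$ onto its Julia set. The fibers of $\phi$ are the {\em ray classes},
generated by landing together for $P$ or for $Q$.

The limbs of the Mandelbrot set determine disjoint open arcs of angles, of
total length one. Let ${\mathcal W}\subset\T^2$ be the set of pairs lying in
different arcs. By the theorem of Rees, Shishikura and Tan \cite{T,Sh},
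matings of type $(a,b)$ exist for all rational pairs in $\mathcal W$; see
\cite[Section 2]{J} for the passage from centers to their components.

\begin{theorem}\label{matings}
Almost every pair in $\mathcal W$ has a neighborhood $\mathcal N$ such that
the matings of all types in $\mathcal N$ form a bounded subset of $\Rat$.
Consequently, there is an open set ${\mathcal W}'\subset{\mathcal W}$ of full
measure such that the matings with types in any compact subset of
${\mathcal W}'$ form a bounded set.
\end{theorem}

We shall bound $\chi$ from below on $\mathcal N$ by an argument on the
circle. The pairs in question are those described in the next lemma.

\begin{lemma}\label{typical}
Almost every pair $(a,b)$ has the following properties, for all
$c,c'\in\{a,b\}$.
\begin{itemize}
\item[\rm(A)] The orbit of $c$ under each iterate of $D$ is dense.
\item[\rm(B)] There is $\kappa>0$ with $|D^jc-c'|\geq\kappa j^{-2}$ for all
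$j\geq1$.
\item[\rm(C)] There is an arc $J=[-u,u]$, with $0<u<1/8$, such that for all
large $N$ some $n\in[N,2N]$ has $|D^nc|\leq2N^{-1/2}$ and satisfies the
following. If $J_j$ denotes the component of $D^{j-n}(J)$ containing $D^jc$,
then $a,b\notin J_j$ for $0<j\leq n$.
\end{itemize}
\end{lemma}

\begin{pf}
Property (A) follows from ergodicity. Property (B) follows from the
Borel--Cantelli Lemma, since $D^jc-c'$ is uniformly distributed.

For (C), take $c=a$. It suffices to work in a dyadic square on which $D^ia$
and $D^ib$ avoid $J$ for $i=0,1,2$. Put $r=\lceil3\log_2N\rceil$ and
$r'=\lfloor\frac12\log_2N\rfloor$, and consider times $n\in[N,2N]$ spaced
$r+r'$ apart. Condition on $b$ and on the first $n-r$ binary digits of $a$,
which confine $a$ to an arc $I$ of length $2^{r-n}$. For each $i\leq r$, the
next $r$ digits select uniformly one of the $2^i$ components of $D^{-i}(J)$,
and this is $J_{n-i}$ if the following $r'$ digits vanish. At most two of the
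components meet $I\cup\{b\}$, and none does if $i\leq2$. So with conditional
probability at least $2^{-r'}/2$, we have $|D^na|\leq2^{-r'}$ and $J_{n-i}$
misses $I\cup\{b\}$ for all $i\leq r$. The probability of failure at all the
chosen times is therefore summable in $N$. For $r<i<n$ the arc $J_{n-i}$ has
length less than $N^{-3}$, so it misses $a$ and $b$ by (B).
\end{pf}

Fix such a pair $(a,b)\in\mathcal W$. From now on constants may depend on it.
For $c\in\{a,b\}$, the {\em $c$-diameter} $D^{-1}(c)$ divides $\T$ into two
closed semicircles. Two distinct points form a {\em $c$-link} if, for every
$j\geq0$, their images under $D^j$ lie in a common semicircle. The following
facts are immediate.
\begin{itemize}
\item A limit of $c$-links is a $c$-link or a point. The image of a $c$-link
other than the $c$-diameter is a $c$-link.
\item A link of length $l\leq1/4$ maps to one of length $2l$. If a $c$-link
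has length $l>1/4$, its image bounds an arc of length $1-2l$ containing $c$.
\item The point $0$ lies in no link, since every other orbit leaves the
semicircle containing $0$.
\end{itemize}

A nonempty closed set $Y\subset\T$ is {\em cohesive} if it cannot be
partitioned into two nonempty closed sets with no link between them. This
property passes to images under $D$ and to Hausdorff limits. A cohesive set is
{\em $(K,\delta)$-thin} if each $D^jY$, $j\geq0$, is covered by $K$ arcs of
length $\delta$. A cohesive set of at most $K$ points is $(K,\delta)$-thin for
every $\delta$. Our first aim is to show that thin sets have bounded
cardinality.

\begin{lemma}\label{barrier}
For each $K$ there are $\delta_K>0$ and $L_K$ with the following property. If
a $(K,\delta_K)$-thin set $Y$ comes within $2^{-L}$ of $c\in\{a,b\}$, where
$L\geq L_K$, then all of $Y$ lies within $2^{-L/4}$ of $c$.
\end{lemma}

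\begin{pf}
The only finite cohesive set containing $0$ is $\{0\}$. By compactness, a
cohesive set which is covered by $K$ sufficiently short arcs and comes
sufficiently near $0$ lies in $J$. Take $n$ from (C) with
$N=\lceil L/4\rceil$. Then $Y$ meets $J_0$, and $D^nY\subset J=J_n$. Suppose
that $D^{j+1}Y\subset J_{j+1}$. The arcs $J_j$ and $J_j+\frac12$ are strictly
separated by both diameters, so no link joins them, and $D^jY\subset J_j$.
Hence $Y\subset J_0$, an arc of length less than $2^{-n}$.
\end{pf}

In particular, a $(K,\delta_K)$-thin set containing $c$ equals $\{c\}$. Thus
neither $a$ nor $b$ lies in a link, and it follows that being equal or
$c$-linked is an equivalence relation. A {\em tangle} is either an $a$-link
together with a $b$-link, or the three $c$-links among three distinct points.

\begin{lemma}\label{descent}
After increasing $L_K$, the following holds. If a $(K,\delta_K)$-thin set $Y$
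contains a tangle, then no link of the tangle is ever mapped to a point, and
$\dist(D^jY,\{a,b\})>2^{-L_K}$ for all large $j$.
\end{lemma}

\begin{pf}
If a link of the tangle first collapsed at time $j$, we would have
$D^jY=\{c\}$. Then the $c$-diameter would contain a tangle, which is
impossible as $a\neq b$. So $D^jY$ is never a point, and
$d(j)=-\log_2\dist(D^jY,\{a,b\})$ is finite. Choose $n_0$ so that each link of
the tangle has had length greater than $1/4$ at some time before $n_0$.

Suppose that $n>n_0$ and $L=d(n)\geq L_K$. Then $D^nY$ lies within $2^{-L/4}$
of some $c\in\{a,b\}$, and $D^{n-1}Y$ lies near the two ends of the
$c$-diameter. Some link of the tangle, say a $c'$-link, is short at time
$n-1$. For a triangle this is because two vertices lie near the same end.
Otherwise take the link with $c'\neq c$; if it were long, its image would
enclose $c'$, which is far from $c$.

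Let $n'-1$ be the last time before $n$ at which this link had length greater
than $1/4$, so that $n'<n$. At time $n'$ it bounds an arc containing $c'$,
and this arc doubles in length at each step until time $n$. Hence
\[
|D^{n-n'}c'-c|\leq2^{-L/4},\qquad d(n')\geq n-n'+L/4-1.
\]
By (B), $(n-n')^2\geq\kappa2^{L/4}$. For large $L_K$ we conclude that
\[
d(n')\geq n-n'\geq d(n)+1.
\]
Repeat this until a time at most $n_0$ is reached. With
$d_0=\max_{j\leq n_0}d(j)$, there are at most $d_0$ steps, each of length at
most $d_0$. Thus $n\leq n_0+d_0^2$.
\end{pf}

The next lemma bounds ray connections. Jung \cite{J} obtained such bounds for
other families of pairs by a different method.

\begin{lemma}\label{finite}
There is $K_0$ such that every finite cohesive set has at most $K_0$ points.
The only finite cohesive sets containing antipodal points are the two
diameters.
\end{lemma}

\begin{pf}
Fix a dyadic pair $(a',b')\in\mathcal W$ with $|a-a'|$ and $|b-b'|$ less than
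$2^{-L_3}$. Let $f_0$ be the mating of this type, with semiconjugacy $\phi$.
Regard a ray class as a graph whose edges are rays and whose vertices are
landing points. It is a tree, since a cycle would give a cut point of the
quotient sphere; see \cite{PM}.

These trees have bounded size. Indeed, the critical points of $f_0$ are
strictly preperiodic, so there are $r>0$ and $d$ such that $f_0^n$ has degree
at most $d$ on each component $U$ of the preimage of any disc of radius $r$.
Antipodal angles lie in the same fiber of $\phi$ only over a critical point.
Hence $D^n$ is at most $d$-to-one on $\phi^{-1}(U)$, which has measure at most
$d2^{-n}$. Take the disc centered at $f_0^n(z)$ and the component $U\ni z$. By
uniform continuity, $\phi^{-1}(U)$ contains an arc of length $s2^{-n}$ about
each point of $\phi^{-1}(z)$, for a fixed $s>0$. Letting $n\to\infty$ gives
$\#\phi^{-1}(z)\leq d/s$.

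Now let $Y$ be finite and cohesive with at least three points. By
transitivity, each link in $Y$ belongs to a tangle in a cohesive three-point
subset. By Lemma \ref{descent} no link collapses, and there is $j_0\geq1$ such
that $D^jY$ stays more than $2^{-L_3}$ from $a$ and $b$ for $j\geq j_0$. The
ends of an $a$-link in $D^{j_0}Y$ therefore have the same itinerary with
respect to the $a'$-diameter, and never meet it. For a Misiurewicz polynomial,
such rays land together \cite{DH}. The same applies to $b$-links.

Consider the connected graph whose edges are the points of $Y$ and whose
vertices are the $a$-classes and $b$-classes in $Y$. The map $D^{j_0}$ sends it
locally injectively into a ray class of $f_0$. As the target is a tree, the
map is injective. Thus $\#Y\leq d/s$ and $Y$ has no antipodal points. Finally,
a link with antipodal ends is a diameter.
\end{pf}

\begin{lemma}\label{thin}
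For each $K$ there is $\delta>0$ such that every $(K,\delta)$-thin set has at
most $K_0$ points.
\end{lemma}

\begin{pf}
By compactness and Lemma \ref{finite}, we may choose $\delta\leq\delta_K$ with
this property: a cohesive set which is covered by $K$ arcs of length
$\delta$, and has two points at distance at least $\frac12-\delta$, is mapped
by $D$ to within $2^{-L_K}$ of $a$ or $b$. It suffices to prove that a
$(K,\delta)$-thin set $Y$ is finite.

Suppose that $Y$ contains a tangle. By Lemma \ref{descent}, from some time on
all distances $l$ in $D^jY$ are less than $\frac12-\delta$, and so become at
least $\min(2l,2\delta)$ at the next step. Any $K+1$ distinct points would
then eventually be $2\delta$-separated, contrary to thinness. So $Y$ is
finite.

Otherwise all links in $Y$ are $c$-links for a single $c$, and every $D^jY$ is
cohesive with respect to $c$-links alone. If some $D^jY$ meets the
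$c$-diameter then $D^{j+1}Y=\{c\}$, and $Y$ is finite. If not, each $D^jY$ lies
in one semicircle. The points of $Y$ are then pairwise linked, so there are at
most two.
\end{pf}

We now pass to nearby rational pairs. Two angles are {\em tied} for a
polynomial if their rays land at one point, or on the boundary of one bounded
Fatou component. Ties are preserved by $D$.

\begin{lemma}\label{ties}
Let $P_n$ have angles $c_n\to c\in\{a,b\}$. A limit of pairs tied for $P_n$ is
a $c$-link or a point.
\end{lemma}

\begin{pf}
The rays of the $c_n$-diameter, together with the critical point or an arc in
the critical Fatou component, separate the plane. It follows that
\begin{itemize}
\item[$(*)$] if tied angles lie in opposite open semicircles, then the double
of each is tied to $c_n$.
\end{itemize}
We claim that if $y_n$ is tied to $c_n$ then $y_n\to c$. A limit $y\neq c$
is not linked to $c$, so some iterates $D^jy$ and $D^jc$ lie in opposite open
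semicircles. By $(*)$, the angle $D^pc_n$ is tied to $c_n$ for $p=j+1$ and
infinitely many $n$. This forces the landing point $z$ of the ray $c_n$ to be
fixed by $P_n^p$. In the Misiurewicz case that is immediate. In the hyperbolic
case, a Fatou component whose boundary contains $z$ and $P_n^p(z)$ is
periodic. Its return map fixes both points, and has only one fixed point on
the boundary. Thus $D^p$ preserves cyclic order on the $D^p$-orbit of $c_n$.
In the limit this contradicts (A), which proves the claim.

If the $j$-th iterates of a limit pair lay in opposite open semicircles, then
$(*)$ and the claim would show that both are mapped to $c$. This is absurd.
\end{pf}

For a mating of $P$ and $Q$, a {\em $\xi$-chain} is a finite sequence in $\T$
in which consecutive entries $x,y$ satisfy one of three conditions:
$|x-y|\leq\xi$, or $x,y$ are tied for $P$, or $-x,-y$ are tied for $Q$. Put
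$K=2K_0+1$. Choose $0<\delta<1/K$ so that $(2K,2\delta)$-thin sets have at
most $K_0$ points. A set or chain is {\em large} if it contains $K$ points
with mutual distances at least $\delta$.

\begin{lemma}\label{grow}
There are $k_0\geq1$, $\xi>0$ and a neighborhood $\mathcal N$ of $(a,b)$ such
that, for all types in $\mathcal N$, every large $\xi$-chain has an image
under some $D^j$, $1\leq j\leq k_0$, containing two disjoint large subchains.
\end{lemma}

\begin{pf}
Otherwise take counterexamples with $k_0\to\infty$, $\xi\to0$ and types
tending to $(a,b)$. A Hausdorff limit $Y$ of these chains is large, and is
cohesive by Lemma \ref{ties}. A chain with $2K$ entries at mutual distances at
least $\delta$ has two disjoint large subchains. So no $D^jY$ with $j\geq1$
has $2K$ points at mutual distances greater than $\delta$, and $DY$ is
$(2K,2\delta)$-thin. Hence $\#Y\leq2K_0<K$, a contradiction.
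\end{pf}

\begin{pf}[Proof of Theorem \ref{matings}]
Let $f$ be a mating with type in $\mathcal N$ and semiconjugacy $\phi$. By
Theorem \ref{main}, it is enough to show that $\chi(f)\geq(\log2)/k_0$.

Repeated use of Lemma \ref{grow} shows that a large $2^{-k}\xi$-chain contains
at least $2^{\lfloor k/k_0\rfloor}$ disjoint subchains, each with a large
image at some time in $(k-k_0,k]$. In particular, no $0$-chain is large, and
so no fiber of $\phi$ is large. By compactness there is $r>0$ such that
$\phi^{-1}(E)$ is not large when $\diam E\leq r$. Choose $r'>0$ so that any
connected set $E$ with $\diam f^i(E)\leq r'$ for some $0\leq i<k_0$ has
diameter at most $r$. Both $r$ and $r'$ may depend on $f$.

For any path $\omega$ and any $\xi'>0$, any two points of $\phi^{-1}(\omega)$
are joined by a $\xi'$-chain within that set. To see this, note that the
classes of mutually joinable points are closed, finite in number, and unions
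of fibers. They partition the parameters at which $\omega$ lies in the Julia
set into finitely many closed sets. The two ends of an interval spent in a
Fatou component have tied angles, so they belong to the same set. Hence there
is at most one class.

Now take a path through the points $\phi(i/K)$, $0\leq i<K$, cut into at most
$KN_k(f,r')$ subpaths whose $f^k$-images have diameter at most $r'$. By the
preceding paragraph, there is a $2^{-k}\xi$-chain through all the points $i/K$
which consists of at most $KN_k(f,r')$ consecutive blocks, each lying over a
single subpath. Successive blocks are joined over a common endpoint or by a
tie across a Fatou component. The chain is large, but by the choice of $r'$ no
block has a large image at a time in $(k-k_0,k]$. Each of the disjoint
subchains found above must therefore pass from one block to the next. Thus
\[
KN_k(f,r')\geq2^{\lfloor k/k_0\rfloor}
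\]
for all $k\geq k_0$, and $\chi(f)\geq(\log2)/k_0$.
\end{pf}

It remains open whether all the matings from a given pair of nonconjugate
limbs form a bounded set. By Theorem \ref{matings}, the types of a divergent
sequence can accumulate in $\mathcal W$ only on a fixed relatively closed set
of measure zero, at each point of which one of (A), (B), (C) fails.

\end{document}
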